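\documentclass[12pt,onecolumn,journal]{IEEEtran}

\usepackage[reqno]{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Dm}{\mathbf{D}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
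\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Interference Alignment for Secrecy under Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the frequency selective $K$-user Gaussian interference channel when the parties from whom the messages are hidden pool their observations. Two models are treated. In the confidential messages model, any $T$ receivers may collude. For $T\le K/2$ the entire secure degrees of freedom (DoF) region is determined, and the optimal DoF per user is $\frac{K-T}{2K-T}$. For every $T>K/2$ this expression is shown to be strictly suboptimal. In fact, each user retains at least $\frac15$ secure DoF, whatever the size of the network, even if \emph{all} the other receivers collude. In the second model, the coalition is joined by an external eavesdropper that has $L$ antennas with known gains and $N$ antennas with unknown, fast fading gains. The entire region is determined whenever $2T+L\le K$, and the optimal DoF per user is $\frac{(K-T-L-N)^+}{2K-T-L}$. All schemes provide strong secrecy, and all converses hold for arbitrary codes.
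\end{abstract}

\section{Introduction}

Information theoretic secrecy over noisy channels goes back to Wyner~\cite{Wyner}, and to the general and Gaussian wiretap channels of~\cite{CK,LH}. A single Gaussian link has no secure degrees of freedom (DoF). Koyluoglu, El Gamal, Lai and Poor~\cite{KELP} showed that a network of interfering links behaves differently. Building on interference alignment~\cite{CJ}, they obtained $\frac{K-2}{2K-2}$ secure DoF per user in the $K$-user interference channel with confidential messages. Against an external eavesdropper whose channel state information (CSI) is unavailable, they obtained $\frac{K-2}{2K}$.

Both values have since been improved by adding cooperative jamming~\cite{TY}. Working with constant real gains, Xie and Ulukus proved that $\frac{K-1}{2K-1}$ is optimal for confidential messages and for an eavesdropper with known CSI~\cite{XUsum}, and they found the corresponding region~\cite{XUregion}. Without eavesdropper CSI, Mukherjee, Xie and Ulukus~\cite{MXU} showed that the optimal sum is $\frac{K-1}{2}$. (See~\cite{GJ} for a weaker notion of secrecy.) In each of these works, an adversary sees one scalar channel output. Less is known about adversaries that see more dimensions than a legitimate receiver. For instance, in the two-transmitter multiple antenna networks of~\cite{MU}, which have no eavesdropper CSI, the matching converse in this regime is proved only for linear schemes.

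Here, we return to the frequency selective channel of~\cite{KELP} and let the adversaries collude. In the first scenario, any $T$ receivers may combine their signals. We find the secure DoF region for all $T\le K/2$. Its symmetric point is $\frac{K-T}{2K-T}$, and at $T=1$ it is the region of~\cite{XUregion}. One might expect the formula to persist for larger $T$, which would leave only $\frac1{K+1}$ DoF per user at $T=K-1$. We prove that it fails for \emph{every} $T>K/2$, and that the optimal value then lies between $\frac15$ and $\frac13$. The sum secure DoF therefore grows linearly in $K$ under complete collusion. We show that the value is $\frac13$ when $K\le4$. For $K\ge5$ and $T>K/2$ we do not determine it.

In the second scenario, an external eavesdropper has $L$ antennas with known gains and $N$ antennas with unknown gains, and it may be helped by $T\ge0$ receivers. We find the region whenever $2T+L\le K$. In particular, an eavesdropper acting alone is covered for all numbers of antennas. To our knowledge, the region is new even for the single unknown antenna of~\cite{KELP,MXU}. The converse rests on the following fact: for any code, the eavesdropper essentially learns a certain coarse quantization of the inputs, and its $N$ antennas are saturated below that resolution.

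Several tools come from earlier work. The schemes use the monomial beamformers of~\cite{CJ}, the aligned jamming of~\cite{XUsum,XUregion}, and the idea of filling an unknown eavesdropper's signal space with jamming~\cite{MXU}. The converses extend the ``secrecy penalty'' and ``role of a helper'' arguments of~\cite{XUhop}. The quantization lemma starts from the collision estimate behind aligned image sets~\cite{DJ}, and its optimization over scales is modeled on the dimension profiles of fractal geometry~\cite{FH,Falconer}.

Section II describes the models and the form of our schemes. Section III treats confidential messages, Section IV treats the external eavesdropper, and Section V concludes. The supporting lemmas are stated and proved in the appendices.

\section{System Model}

\subsection{The Confidential Messages Scenario}

There are $K\ge2$ transmitter-receiver pairs. In frequency slot $f\in\{1,\dots,F\}$ and time slot $t\in\{1,\dots,n\}$, receiver $i$ observes\footnote{We write $\Kc=\{1,\dots,K\}$, $\Sc^c=\Kc\setminus\Sc$, $W_\Sc=(W_k)_{k\in\Sc}$ and $W_{-k}=W_{\Kc\setminus\{k\}}$. The $k$th unit vector is $\ev_k$. Logarithms are natural. The floor of a complex vector is taken separately in each real and imaginary part.}
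\begin{equation}
Y_i(f,t)=\sum_{k=1}^K h_{ik}(f)X_k(f,t)+Z_i(f,t).
\end{equation}
The noises are i.i.d.\ $\Cc\Nc(0,1)$. The complex matrices $\Hm(f)=[h_{ik}(f)]$ are drawn from a joint density, stay fixed in time, and are known everywhere. We write $\Ym_i$ for the whole observation of receiver $i$.

An $(n,F,M_1,\dots,M_K)$ code has independent messages $W_k$, uniform on $\{1,\dots,M_k\}$. Each transmitter encodes its message using private randomness, subject to $\frac1{nF}\sum_{f,t}\EE|X_k(f,t)|^2\le\rho$, and receiver $k$ estimates $W_k$ from $\Ym_k$.

Fix a coalition size $1\le T\le K-1$. The rates $(R_1,\dots,R_K)$ are achievable if, for every $\epsilon>0$, some code has $\frac1{nF}\log M_k\ge R_k-\epsilon$, error probabilities at most $\epsilon$, and
\begin{equation}\label{eq:sec1}
I(W_{\Sc^c};\Ym_\Sc,W_\Sc)\le\epsilon\qquad\text{for all }\Sc\subset\Kc,\ |\Sc|=T.
\end{equation}
The leakage is not normalized, so this is strong secrecy. Our converses remain valid if its bound is relaxed to $n\epsilon$.

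The secure DoF region $\Dc$ is the closure of the set of nonnegative $(d_1,\dots,d_K)$ with the following property: for some $F$ and almost all gains, there are achievable rates with $\liminf_{\rho\to\infty}R_k/\log\rho\ge d_k$ for all $k$. The optimal symmetric secure DoF is $\eta=\max\{d:(d,\dots,d)\in\Dc\}$.

\subsection{The External Eavesdropper Scenario}

Now add an eavesdropper with $L+N$ antennas, each with independent $\Cc\Nc(0,1)$ noise, and call its observation $\Ym_e$. The first $L$ antennas have an $L\times K$ gain matrix $\Em(f)$. These gains are fixed, are known everywhere, and have a joint density with the legitimate gains. The other $N$ antennas have an $N\times K$ gain matrix $\Gm(f,t)$. Its entries are $\Cc\Nc(0,1)$, independent across antennas, users, frequency and time. The collection $\Gm$ of these matrices is known only to the eavesdropper. Any $T\ge0$ receivers may join the eavesdropper, so \eqref{eq:sec1} is replaced by
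\begin{equation}\label{eq:sec2}
I(W_{\Sc^c};\Ym_\Sc,\Ym_e,\Gm,W_\Sc)\le\epsilon\qquad\text{for all }\Sc\subset\Kc,\ |\Sc|=T.
\end{equation}
The definitions of $\Dc$ and $\eta$ are otherwise unchanged. The first scenario is the case $L=N=0$.

Let $\Gam$ be the matrix obtained by stacking $\Hm$ on top of $\Em$. Let $\Gam_\Sc$ consist of the rows of $\Hm$ indexed by $\Sc$ and all rows of $\Em$. It has
\[
\nu\triangleq T+L
\]
rows. We assume throughout that all minors of each $\Gam(f)$ are nonzero, which holds almost surely.

\subsection{Alignment Layers}

We describe our schemes by treating the gains as indeterminates. Let $\LL$ be a finitely generated field extension of $\CC$ that contains the entries of $\Gam$ as algebraically independent elements. A \emph{layer} consists of a field $\FF$ with $\CC\subseteq\FF\subseteq\LL$ and, for each user, two finite dimensional $\FF$-subspaces of $\LL$: a message space $\Mc_k$ and a jamming space $\Jc_k$. These must satisfy, for all $i$,
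\begin{equation}\label{eq:dec}
h_{ii}\Mc_i\cap\Ic_i=\{0\},\qquad\text{where }\ \Ic_i=h_{ii}\Jc_i+\sum_{k\ne i}h_{ik}(\Mc_k+\Jc_k).
\end{equation}
Informally, signals that differ by a factor in $\FF$ will be aligned. The \emph{load} at receiver $i$ is $\dim_\FF(h_{ii}\Mc_i+\Ic_i)$. With $\Jc=\Jc_1\times\dots\times\Jc_K$, the layer \emph{masks} $\Sc$ if
\begin{equation}\label{eq:mask}
(\Gam_\Sc\ev_k)\Mc_k\subseteq\Gam_\Sc\Jc\qquad\text{for all }k\notin\Sc.
\end{equation}
It masks the single receiver $i$ if this holds for $\Sc=\{i\}$ with the rows of $\Em$ omitted. The \emph{surplus} against $\Sc$ is $\dim_\FF\{u\in\Jc:\Gam_\Sc u=0\}$. This is the jamming left over for the unknown antennas.

Lemma~\ref{lem:lift} converts layers into codes. Given positively weighted layers that mask every coalition, with total load at most $1$ and total surplus at least $N$, it shows that user $k$ achieves the weighted sum of the dimensions $\dim_\FF\Mc_k$.

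\section{The $K$-User Gaussian Interference Channel with Confidential Messages}

Consider first $K=4$ and $T=2$. Let two users jam while the other two send one stream each, and align all links except the direct links of the two senders. Each receiver spends one dimension on interference, and one more if its own transmitter is a sender. A pair of receivers sees the aligned signals in two dimensions, and the two jammers cover both. Superposing the six choices of jammers gives each user three secure streams in $6+3$ dimensions, or $\frac13$ secure DoF. The following result shows that this is optimal and gives the whole region.

\begin{theorem}\label{thm:conf}
For the $K$-user Gaussian interference channel with confidential messages and $1\le T\le K/2$, the region $\Dc$ consists of the nonnegative tuples satisfying
\begin{equation}\label{eq:reg1}
d_i+d_j\le1\quad(i\ne j),\qquad\quad \sum_{k=1}^Kd_k+(K-T)d_i\le K-T\quad(i\in\Kc).
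\end{equation}
In particular, $\eta=\frac{K-T}{2K-T}$.
\end{theorem}

\begin{IEEEproof}
Given a tuple satisfying \eqref{eq:reg1}, number the users in order of decreasing $d_k$. Lemma~\ref{lem:layers} constructs suitable layers, and Lemma~\ref{lem:lift} shows that the tuple is in $\Dc$.

For the converse, fix $F$, the gains, a large $\rho$, and a code with $\epsilon\le1/\log\rho$. Put $\Lambda_0=nF\log\rho$. We write $a\lesssim b$ if $a\le b+CnF\log\log\rho$, where $C$ denotes a constant that does not depend on $n$, $\rho$ or the code. Define the length $nF$ sequences
\begin{equation}\label{eq:disc}
x_k=\lfloor X_k\rfloor,\qquad y_i=\Big\lfloor\sum_kh_{ik}x_k\Big\rfloor,\qquad v_\Sc=\lfloor\Gam_\Sc x\rfloor,\qquad z=\lfloor\Gm x\rfloor,
\end{equation}
where $x=(x_1,\dots,x_K)$. In the present scenario $z$ is empty. Lemma~\ref{lem:disc} transfers reliability and secrecy to these variables.

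For $l\ne i$, that lemma and the independence of the transmitters give
\begin{equation}\label{eq:helper}
\Lambda_0\gtrsim H(y_i)\gtrsim H(W_i)+H(y_i|W_i,x_{-l})\gtrsim H(W_i)+H(x_l).
\end{equation}
Since $H(x_l)\gtrsim H(W_l)$, we obtain $d_i+d_l\le1$.

Next let $\Sc$ and $\Uc$ be any two sets of size $T$. We use, in order, secrecy, the fact that $x$ nearly determines the messages, the fact that $(v_\Sc,x_{\Uc^c})$ nearly determines $x_\Uc$, and $H(W_k|x_k)\lesssim0$:
\[
H(W_{\Sc^c})\lesssim H(W_{\Sc^c}|W_\Sc,v_\Sc)\lesssim H(x|W_\Sc,v_\Sc)\lesssim H(x_{\Uc^c}|W_{\Sc\setminus\Uc})\lesssim\sum_{l\notin\Uc}H(x_l)-H(W_{\Sc\setminus\Uc}).
\]
Bound each $H(x_l)$ by \eqref{eq:helper} with a fixed $i\in\Uc$, divide by $\Lambda_0$, and let $\rho\to\infty$. This yields
\begin{equation}\label{eq:outer}
\sum_{k\notin\Sc\cap\Uc}d_k+(K-T)d_i\le K-T,\qquad i\in\Uc,
\end{equation}
for every $1\le T\le K-1$. If $T\le K/2$, we may take $\Sc$ disjoint from $\Uc$, which gives \eqref{eq:reg1}.
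\end{IEEEproof}

The scheme of Theorem~\ref{thm:conf} achieves $\frac{K-T}{2K-T}$ for every $T$, and the hypothesis $T\le K/2$ entered only in the last line of the converse. Nevertheless, this hypothesis marks the exact range in which the formula holds.

\begin{theorem}\label{thm:large}
For the $K$-user Gaussian interference channel with confidential messages and $K/2<T\le K-1$,
\[
\frac15\le\eta\le\frac13\qquad\text{and}\qquad\eta>\frac{K-T}{2K-T}.
\]
If $K\le4$, then $\eta=\frac13$.
\end{theorem}

\begin{IEEEproof}
Choosing $|\Sc\cap\Uc|=2T-K$ in \eqref{eq:outer} gives $3(K-T)\eta\le K-T$. The strict inequality is Lemma~\ref{lem:strict}, and the case $K\le4$ is Lemma~\ref{lem:small}. It remains to achieve $\frac15$. The idea is to express a generic channel so that both it and its inverse are quadratic in one variable.

Let $\Pm(\tau)$ be the $K\times K$ block diagonal matrix with blocks
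\[
\begin{pmatrix}1+j\tau^2&j\tau\\ \tau&1\end{pmatrix},\qquad j=1,\dots,\lfloor K/2\rfloor,
\]
and a final block $(1)$ if $K$ is odd. Each block has determinant $1$, so $\Pm$ and $\Pm^{-1}$ are polynomials of degree at most two. Also $\Pm(0)=\Id$. At $\tau=1$, block $j$ has trace $2+j$, so $\Pm(1)$ has $K$ distinct nonzero eigenvalues. Let $\Bm$ be a full matrix and $\Dm$ a diagonal matrix of indeterminates, and set
\begin{equation}\label{eq:quad}
\FF=\CC(\Bm,\Dm),\qquad\LL=\FF(\tau),\qquad\Hm=\Bm\Pm(\tau)\Bm^{-1}\Dm.
\end{equation}

We first check that the entries of $\Hm$ are algebraically independent; this is a local form of the multiplicative inverse eigenvalue theorem~\cite{Friedland}. Let $\mathbf{\Delta}$ be a diagonal matrix similar to $\Pm(1)$. The map $(\Bm,\Dm)\mapsto\Bm\mathbf{\Delta}\Bm^{-1}\Dm$ has differential
\[
(\dot\Bm,\dot\Dm)\mapsto\dot\Bm\mathbf{\Delta}-\mathbf{\Delta}\dot\Bm+\mathbf{\Delta}\dot\Dm
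\]
at $(\Id,\Id)$. The commutator produces any off-diagonal part, and the last term produces any diagonal part. Hence the values of \eqref{eq:quad} fill an open set of matrices and satisfy no polynomial relation.

Now take $\Mc_k=\FF$ and $\Jc_k=\FF\tau+\FF\tau^2$ for all $k$. At $\tau=0$ we have $\Hm=\Dm$, so the cross gains have no constant term while $h_{ii}$ has one. Thus $\Ic_i\subseteq\FF\tau+\dots+\FF\tau^4$, condition \eqref{eq:dec} holds, and every load is at most $5$.

Finally, consider
\[
u=\ev_k-\Hm^{-1}\Dm\ev_k.
\]
This vector has degree at most two in $\tau$ and vanishes at $\tau=0$, so $u\in\Jc$. Moreover, $\Hm u=\Hm\ev_k-\Dm\ev_k$ agrees with $\Hm\ev_k$ in every row except row $k$. The layer therefore masks every coalition. Lemma~\ref{lem:lift} with weight $\frac15$ completes the proof.
\end{IEEEproof}

\section{The $K$-User Gaussian Interference Channel with an External Eavesdropper}

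Nothing can be aligned at an antenna with unknown gains, so we fill its signal space with jamming. As an example, let $K=3$, $N=2$ and $T=L=0$. Use three layers with one sender and two jammers each, and two layers in which everybody jams. Each receiver needs $5+1$ dimensions and obtains one stream. The twelve jamming streams fill the $2\times6$ dimensions of the eavesdropper, which gives $\frac16$ secure DoF per user. The main difficulty in the next theorem is to show that no code can avoid this cost.

\begin{theorem}\label{thm:ext}
Consider the $K$-user Gaussian interference channel with an external eavesdropper, where $2T+L\le K$ and $1\le\nu+N<K$. The region $\Dc$ consists of the nonnegative tuples such that, for all $i\ne j$, we have $d_i+d_j\le1$ and
\begin{align}
\sum_{k=1}^Kd_k+(K-\nu)d_i&\le K-\nu-N&&\text{if }\nu\ge1,\label{eq:reg2}\\
\sum_{k=1}^Kd_k+(K-1)d_i+d_j&\le K-N&&\text{if }\nu=0.\label{eq:reg3}
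\end{align}
In both cases,
\[
\eta=\frac{K-T-L-N}{2K-T-L}.
\]
For $T=0$, the region is unchanged if the messages must also be confidential from each single unintended receiver.
\end{theorem}

\begin{IEEEproof}
Take a tuple in the stated region, with the users numbered in order of decreasing $d_k$. It satisfies the hypothesis of Lemma~\ref{lem:layers}; for $\nu=0$ this uses $N\ge1$. Inequality \eqref{eq:reg2} or \eqref{eq:reg3}, with $(i,j)=(1,2)$, says that the surplus in that lemma is at least $N$. Lemma~\ref{lem:lift} now gives achievability, including confidentiality from single receivers.

For the converse we keep the notation \eqref{eq:disc}, and index the $nF$ channel uses by $s$. The bound $d_i+d_j\le1$ follows from \eqref{eq:helper} as before. Fix $i$. Since $T+\nu\le K$, there are disjoint sets $\Sc$ and $\Uc$ of sizes $T$ and $\nu$, with $i\in\Uc$ if $\nu\ge1$.

Apply Lemma~\ref{lem:quant} with $O=(W_\Sc,v_\Sc)$. It provides random resolutions $r_s\in\{0,\dots,b\}$, where $b=\lceil\log_4\rho\rceil$. Define
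\[
Q_k=\big(\lfloor2^{-r_s}x_k(s)\rfloor\big)_s,\qquad Q=(r,Q_1,\dots,Q_K),\qquad\Lambda=\log4\sum_s\EE r_s.
\]
The lemma states that
\begin{equation}\label{eq:Q}
H(Q|O,z,\Gm)\lesssim0,\qquad H(z|Q,O,\Gm)\gtrsim N\Lambda.
\end{equation}
By the first bound and Lemma~\ref{lem:disc}, secrecy survives the disclosure of $Q$:
\begin{equation}\label{eq:secQ}
H(W_{\Sc^c}|Q,O,z,\Gm)\gtrsim H(W_{\Sc^c}).
\end{equation}
In particular, $I(W_j;Q)\lesssim0$ for every $j\notin\Sc$. We now derive three inequalities.

First, the transmitters remain nearly independent given $Q$. Indeed, given $r$, each $Q_k$ is a function of $x_k$, so
\begin{equation}\label{eq:indep}
I(x_l,W_l;x_{-l},W_{-l}|Q)\le I(x_l,W_l;x_{-l},W_{-l}|r)\le H(r)\le nF\log(b+1)\lesssim0.
\end{equation}
Given $Q$, the symbol $y_j(s)$ has at most $C4^{r_s}$ possible values. Hence, for $j\notin\Sc$ and $l\ne j$,
\begin{equation}\label{eq:first}
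\Lambda\gtrsim H(y_j|Q)\gtrsim H(W_j|Q)+H(x_l|Q,W_j,x_{-l})\gtrsim H(W_j)+H(x_l|Q).
\end{equation}

Second, \eqref{eq:Q}, \eqref{eq:secQ}, Lemma~\ref{lem:disc} and the inclusion $\Sc\subseteq\Uc^c$ give
\begin{align}
N\Lambda+H(W_{\Sc^c})&\lesssim H(z,W_{\Sc^c}|Q,O,\Gm)\lesssim H(x|Q,O)\nonumber\\
&\lesssim H(x_{\Uc^c}|Q,W_\Sc)\lesssim\sum_{l\notin\Uc}H(x_l|Q)-H(W_\Sc|Q).\label{eq:second}
\end{align}

Third, $Q$ may reveal part of the coalition's own messages. We claim that
\begin{equation}\label{eq:third}
I(W_\Sc;Q)\lesssim(K-\nu-N)(\Lambda_0-\Lambda).
\end{equation}
Take a second coalition $\Sc'\subseteq\Uc$ of size $T$, and let $O'=(v_{\Sc'},z,\Gm)$. Secrecy against $\Sc'$ gives $I(W_\Sc;O')\lesssim0$, so it suffices to bound $H(Q|O')$. We know that $H(r)\lesssim0$. For each of the first $K-\nu-N$ users, Lemma~\ref{lem:disc} gives
\[
H(Q_k|r)\le H(\lfloor2^{-b}x_k\rfloor)+\log4\sum_s\EE(b-r_s)\lesssim\Lambda_0-\Lambda.
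\]
Let $\Am(s)$ be the square matrix formed by the last $\nu+N$ columns of $\Gam_{\Sc'}$ stacked on $\Gm(s)$. Given $O'$, $r$ and these first $Q_k$, inverting $\Am(s)$ locates $x(s)$ to within distance $\omega_s2^{r_s}$, where
\[
\omega_s=C(1+\|\Am(s)^{-1}\|)(1+\|\Gm(s)\|).
\]
At most $(C\omega_s)^{2K}$ values then remain for the other quantized inputs at $s$. The determinant of $\Am(s)$ is a nonzero polynomial in Gaussian variables, so the logarithm of its modulus is integrable and $\EE\log\omega_s\le C$. The remaining $Q_k$ thus contribute $O(nF)$ to the entropy, which proves \eqref{eq:third}.

For each $l\notin\Uc$, choose $j(l)\notin\Sc\cup\{l\}$ and substitute \eqref{eq:first} into \eqref{eq:second}. When \eqref{eq:third} is added, $\Lambda$ cancels:
\[
\sum_{k=1}^KH(W_k)+\sum_{l\notin\Uc}H(W_{j(l)})\lesssim(K-\nu-N)\Lambda_0.
\]
If $\nu\ge1$, take $j(l)=i$ for all $l$ to obtain \eqref{eq:reg2}. If $\nu=0$, take $j(l)=i$ for $l\ne i$ and $j(i)=j$ to obtain \eqref{eq:reg3}.
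\end{IEEEproof}

If $\nu+N\ge K$, inverting $K$ of the adversary's rows as above gives $H(x|v_\Sc,z,\Gm)\lesssim0$, and so $\Dc=\{0\}$. The case $T=0$ is thereby settled for all $L$ and $N$. For $T=L=0$ and $N=1$, the maximal sum in Theorem~\ref{thm:ext} is the value $\frac{K-1}2$ of~\cite{MXU}.

The same argument applies, with our assumptions on the gains, to the networks of~\cite{MU}. There, two transmitters and one receiver have $M$ antennas each, and the eavesdropper has $N\le2M$ unknown antennas. Let $W$ be the pair of messages and $x_1,x_2$ the two quantized input blocks. Apply Lemma~\ref{lem:quant} to the $2M$ inputs with $O$ constant. Secrecy and \eqref{eq:Q} give
\[
N\Lambda\lesssim H(z|Q,W,\Gm)\le H(x_1|Q,W)+H(x_2|Q,W).
\]
The reasoning of \eqref{eq:indep} and \eqref{eq:first} gives $H(W)+H(x_l|Q,W)\lesssim M\Lambda$ for $l=1,2$. Hence the sum secure DoF is at most $M-N/2$, with no restriction to linear schemes.

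\section{Conclusions}

We have determined the secure DoF region of the $K$-user Gaussian interference channel when up to half of the receivers collude. We have done the same for a multiple antenna eavesdropper with known, unknown or partly known gains. Beyond half of the receivers the formula for the symmetric DoF changes, and no coalition can push it below $\frac15$. Two questions are left open. One is the exact value of $\eta\in[\frac15,\frac13]$ for $K\ge5$ and $T>K/2$. The other is the converse when the unknown gains fade slowly, as in the block fading model of~\cite{KELP}, since Lemma~\ref{lem:quant} uses their independence across channel uses.

\appendices

\section{Lemma~\ref{lem:lift}}

We use two classical results. \emph{Rado's theorem}~\cite{Rado} states that finitely many subsets of a finite dimensional vector space have linearly independent representatives if and only if, for each $q$, any $q$ of them together span at least $q$ dimensions. \emph{Chevalley's theorem} implies that a dominant morphism of irreducible complex varieties maps each nonempty Zariski open set onto a set that contains a nonempty Zariski open set.

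\begin{lemma}\label{lem:lift}
Let $\nu+N<K$. Consider finitely many layers in the same field $\LL$, with weights $w_\ell>0$, each masking every $\Sc$ of size $T$. Suppose that the weighted sum of the loads is at most $1$ at each receiver, and that the weighted sum of the surpluses is at least $N$ for each $\Sc$. Then the tuple $d_k=\sum_\ell w_\ell\dim\Mc_k^{(\ell)}$ lies in $\Dc$. If the layers also mask single receivers, the codes can also be made to satisfy \eqref{eq:sec1} for all $|\Sc|=1$.
\end{lemma}

\begin{IEEEproof}
The layer with $\FF=\Jc_k=\LL$ and $\Mc_k=0$ has load $1$ and surplus $K-\nu>N$. Scale the given weights by $1-\delta$, and add this layer with a weight strictly between $\delta N/(K-\nu)$ and $\delta$. Both hypotheses become strict inequalities. As $\Dc$ is closed, we may assume that they are strict from the start. In what follows, a single receiver is treated as one more adversary, with no unknown antennas.

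\emph{1) Finite dimensional signal spaces.} In one layer, fix bases of all the $\Mc_k$, $\Jc_k$, $\Ic_i$, and of the kernels that define the surplus. For each message basis element and each relevant $\Sc$, fix a vector of $\Jc$ that masks it as in \eqref{eq:mask}. Expand the masking vectors and the kernel bases in the bases of the $\Jc_k$. Expand the interference caused by each basis element in the bases of the $\Ic_i$. Let $c_1,\dots,c_p\in\FF$ be all the coefficients that occur.

Let $P_m$ be the $\CC$-span of the monomials of degree at most $m$ in $c_1,\dots,c_p$. Since $\dim P_m$ grows at most polynomially, we can choose $m$ with $\dim P_{m+2}/\dim P_m$ as close to $1$ as we wish. Restrict the message coordinates to $P_m$ and the jamming coordinates to $P_{m+1}$. Then the interference has coordinates in $P_{m+2}$, and \eqref{eq:dec} and \eqref{eq:mask} still hold exactly. A surplus of $\kappa$ gives a kernel of complex dimension at least $\kappa\dim P_m$.

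Take $\lfloor w_\ell F/\dim P_m\rfloor$ copies of layer $\ell$, with $P_m$ as chosen for that layer. Multiply all the copies by distinct powers of a new indeterminate $\xi$, and add them. For large $F$ we obtain $\CC$-subspaces $\Mc_k^*,\Jc_k^*$ of $\LL(\xi)$ that satisfy \eqref{eq:dec} and \eqref{eq:mask}. Their loads are at most $F$, their kernels $\Nc_\Sc$ have dimension at least $NF$, and $\dim\Mc_k^*/F\to d_k$ as $F\to\infty$.

\emph{2) Beamformers.} Write $\LL(\xi)$ as the function field of an irreducible variety $\Vc$ on which the gains and all the functions above are regular. A space of functions of dimension at most $F$ is evaluated injectively at $F$ generic points. So, for $(p_1,\dots,p_F)$ in a nonempty Zariski open subset of $\Vc^F$, evaluation is injective on each $h_{ii}\Mc_i^*+\Ic_i^*$. It is then injective on each $\Jc_i^*$ and each $\Nc_\Sc$ as well.

After shrinking this open set, the rank of the evaluation of $\Nc_\Sc$ at any $a$ of the points equals its generic value $\varphi(a)$. Rank is submodular, so $\varphi$ is concave. Since $\varphi(0)=0$ and $\varphi(F)\ge NF$, we have $\varphi(a)\ge Na$. Apply Rado's theorem to the spaces of functionals $\{u\mapsto g^{\mathsf T}u(p_f):g\in\CC^K\}$ on $\Nc_\Sc$, each repeated $N$ times. It follows that
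\begin{equation}\label{eq:onto}
\Nc_\Sc\to\CC^{NF},\qquad u\mapsto\big(\Gm(f,t)u(p_f)\big)_f,
\end{equation}
is onto for some choice of the matrices $\Gm(f,t)$, and hence for almost every choice.

The entries of $\Gam$ are algebraically independent, so $\Gam$ is a dominant map on $\Vc$. By Chevalley's theorem, almost every realization $(\Gam(1),\dots,\Gam(F))$ is the value of $\Gam$ at a tuple of points in our open set. Evaluating bases of $\Mc_k^*$ and $\Jc_k^*$ at these points gives beamforming matrices $\Vm_k$ and $\Vm_k'$.

In each time slot, user $k$ sends $\Vm_ks_k+\Vm_k'u_k$. The entries of $s_k$ and $u_k$ are i.i.d.\ $\Cc\Nc(0,c\rho)$, for a small constant $c>0$. By zero forcing, the mutual information between $s_k$ and the output of receiver $k$ is at least $\dim\Mc_k^*\log\rho-O(1)$.

For $k\notin\Sc$, let $\Omega$ consist of the adversary's outputs and gains in one time slot, together with $s_{-k}$. Let $\Am$ and $\Bm$ be the matrices through which $s_k$ and $(u_1,\dots,u_K)$ reach the adversary. Almost surely, the column space of $\Am$ lies in that of $\Bm$. Indeed, \eqref{eq:mask} lets us match any message signal on the known antennas, and \eqref{eq:onto} lets us correct the unknown antennas without disturbing the known ones. Therefore the integrand in
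\[
I(s_k;\Omega)=\EE\log\frac{\det(\Id+c\rho\Am\Am^H+c\rho\Bm\Bm^H)}{\det(\Id+c\rho\Bm\Bm^H)}
\]
is almost surely bounded as $\rho\to\infty$. It lies between $0$ and $\log\det(\Id+c\rho\Am\Am^H)$, so dominated convergence gives $I(s_k;\Omega)=o(\log\rho)$.

\emph{3) Coding.} Let $R^x=1+\max_{k,\Sc}I(s_k;\Omega)$. User $k$ draws an i.i.d.\ Gaussian codebook $\mathsf C_k$ of sequences $s_k^n$, with a bin of $\lceil e^{nR^x}\rceil$ codewords for each message. It sends a uniformly chosen codeword from the bin, along with fresh jamming. Decoding is reliable at secret rates with $FR_k=\dim\Mc_k^*\log\rho-o(\log\rho)$.

For the leakage we use the resolvability bound of~\cite{Hayashi}. Averaged over the other users' codebooks, the channel from $s_k^n$ to $\Omega^n$ is memoryless. Let $\imath$ be its information density. For $0<\theta<1$,
\[
I(W_k;\Omega^n|\mathsf C_k)\le\EE D(P_{\Omega^n|W_k,\mathsf C_k}\|P_\Omega^n)\le\EE\log\big(1+e^{\imath(s_k^n;\Omega^n)-nR^x}\big)\le\frac1\theta\big(\EE e^{\theta(\imath(s_k;\Omega)-R^x)}\big)^n.
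\]
The middle step is Jensen's inequality over the other codewords in the bin. The density $\imath(s_k;\Omega)$ is at most the above log-determinant ratio plus the squared norm of a vector that is standard complex Gaussian given the gains. So the last expectation is finite. Since $\EE\imath<R^x$, it is less than $1$ for small $\theta$.

By the chain rule and the independence of the users, the leakage in \eqref{eq:sec2}, averaged over codebooks, is at most $\sum_{k\notin\Sc}I(W_k;\Omega^n|\mathsf C_k)$. This tends to zero. For small $c$, Markov's inequality gives codebooks that meet the power, reliability and secrecy constraints simultaneously.
\end{IEEEproof}

\section{Lemma~\ref{lem:layers}}

\begin{lemma}\label{lem:layers}
Let $\nu_0=\max(\nu,1)<K$. Suppose that $d_1\ge\dots\ge d_K\ge0$, $d_1+d_2\le1$ and $\sum_kd_k\le(K-\nu_0)(1-d_1)$. Then there are weighted layers with total message dimensions $d_k$ and total loads at most $1$ that mask every $\Sc$ of size $T$ and every single receiver. Their total surplus is at least
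\[
(K-\nu)(1-d_1)-\sum_kd_k\quad\text{if }\nu\ge1,\qquad\quad K(1-d_1)-\sum_kd_k+d_1-d_2\quad\text{if }\nu=0.
\]
\end{lemma}

\begin{IEEEproof}
We associate a layer with each partition $\Kc=\Ac\cup\Bc\cup\Cc$ such that $1\notin\Cc$ and $|\Bc|\ge\nu_0$. The users in $\Ac$ send messages and the others jam. Each jammer in $\Cc$ protects one additional stream of user $1$.

The field $\LL$ is generated by the entries of $\Gam$ and, for each partition, new indeterminates $\tau_k$, $k\in\Ac\cup\Cc$. Let $\gamma$ be the first column of $\Gam$ with its top entry replaced by zero. Define $\Gam^0$ by
\[
\Gam=\Gam^0+\sum_{k\in\Ac}\tau_k\ev_k\ev_k^{\mathsf T}+\sum_{l\in\Cc}\tau_l\gamma\ev_l^{\mathsf T}.
\]
Since $1\notin\Cc$, the vector $\gamma$ can also be read off from $\Gam^0$. The change of variables is thus invertible, and the entries of $\Gam^0$ together with the $\tau_k$ are algebraically independent. Let $\FF=\CC(\Gam^0)$. Set $(\Mc_k,\Jc_k)=(\FF,0)$ for $k\in\Ac$ and $(0,\FF)$ otherwise. Then enlarge $\Mc_1$ by adding $\sum_{l\in\Cc}\FF\tau_l$.

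At receiver $1$ we have $\Ic_1\subseteq\FF$, and $h_{11}\Mc_1$ contains no nonzero element of $\FF$. At a receiver $i\ne1$ we have $\Ic_i\subseteq\FF+\sum_{l\in\Cc}\FF\tau_l$, while the desired signal, present only if $i\in\Ac$, involves $\tau_i$. So \eqref{eq:dec} holds, and the load at each receiver $i$ is at most $1+|\Cc|+\mathbf 1\{i\in\Ac\}$.

The columns of $\Gam_\Sc$ indexed by $\Bc$ span $\FF^\nu$. Writing $\gamma_\Sc$ for the part of $\gamma$ in the rows of $\Gam_\Sc$, we get
\[
\Gam_\Sc\Jc=\FF^\nu+\sum_{l\in\Cc}\FF\tau_l\gamma_\Sc.
\]
For $k\in\Ac\setminus\Sc$, column $k$ of $\Gam_\Sc$ lies in $\FF^\nu$. If $1\notin\Sc$, column $1$ equals $\gamma_\Sc$. This proves \eqref{eq:mask}, and the same argument applies to a single receiver. The surplus is at least $|\Bc|-\nu$, and it equals $|\Bc|+|\Cc|$ when $\nu=0$.

We choose the weights by the wrap-around rule of~\cite{McN}. Let $\lambda=1-d_1>0$, $a_1=d_2$, and $a_k=d_k$ for $k\ge2$. All the $a_k$ are at most $\lambda$. The hypothesis gives $\sum_{k\ge2}(\lambda-d_k)\ge d_1$, so we can pick $c_1=0$ and $c_k\in[0,\lambda-d_k]$ for $k\ge2$ with $\sum_kc_k=d_1-d_2$.

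Lay half-open arcs of lengths $a_1,c_1,\dots,a_K,c_K$ consecutively around a circle of circumference $\lambda$. Their total length is $\sum_kd_k\le(K-\nu_0)\lambda$. Each point is therefore covered by at most $K-\nu_0$ arcs, and by at most one arc of any user. A point determines a partition: $k\in\Ac$ if the arc $a_k$ covers it, $k\in\Cc$ if the arc $c_k$ covers it, and $k\in\Bc$ otherwise. The weight of a partition is the length of the set of points that determine it.

User $1$ obtains $a_1+\sum_kc_k=d_1$, and each user $k\ge2$ obtains $d_k$. The total load at receiver $i$ is at most $\lambda+d_1-d_2+a_i\le1$. The weighted sums of $|\Bc|$ and $|\Cc|$ are $K\lambda-\sum_kd_k$ and $d_1-d_2$, which gives the stated surplus.
\end{IEEEproof}

\section{Lemma~\ref{lem:strict}}

\begin{lemma}\label{lem:strict}
If $L=N=0$ and $K/2<T<K$, then $\eta>\frac{K-T}{2K-T}$.
\end{lemma}

\begin{IEEEproof}
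Let $\FF$ be generated by indeterminates $h_{ik}$ $(i\ne k)$, $c_1,\dots,c_K$ and $\sigma$, and let $\LL=\FF(\tau)$. Write $\Pc_a$ for the polynomials in $\FF[\tau]$ of degree less than $a$. We will define the direct gains as functions of $\tau$.

For each $\Sc$, some choice of the diagonal entries makes the rows of $\Hm$ in $\Sc$ dependent. Indeed, since $T>K-T$, the generic block $(h_{ik})_{i\in\Sc,k\notin\Sc}$ has a left null vector $(\lambda_i)$ with no zero entry, and we may take the $i$th diagonal entry to be $-\sum_{l\in\Sc\setminus\{i\}}\lambda_lh_{li}/\lambda_i$. These values can be chosen to depend only on the cross gains.

Assign $K$ complex nodes to each $\Sc$, all $m_0=K\binom KT$ of them distinct. Let $\Hm^0(\tau)$ have off-diagonal entries $h_{ik}$. Its $i$th diagonal entry is the polynomial of degree $m_0$ with leading coefficient $c_i$ that takes the above value at the nodes of each $\Sc\ni i$ and vanishes at the other nodes. The entries of $\Hm^0$ are algebraically independent over $\CC$, so all its minors are nonzero. Let $\Phi=\det\Hm^0$, which has degree $Km_0$.

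For a large integer $q$, put $a=Kq$, $m=(K-T)q+1$ and $p=m-m_0\ge Km_0$. Define
\[
\Yc_\Sc=(\Pc_a)^T\cap\Hm^0_\Sc\,\FF[\tau]^K.
\]
The $K$ nodes of $\Sc$ impose independent linear conditions, so $\dim\Yc_\Sc\le Ta-K$.

We claim that $\Hm^0_\Sc$ maps $(\Pc_{a-m_0})^K$ onto $\Yc_\Sc$. Take any polynomial preimage of an element of $\Yc_\Sc$. By subtracting multiples of the kernel vectors given by Cramer's rule, reduce its components outside $\Sc$ modulo the principal minor on $\Sc$. They then have degree less than $Tm_0\le a-m_0$. The components in $\Sc$ now have degree less than $a-m_0$, because the principal block has an invertible leading coefficient. This proves the claim. The kernel $\Nc_\Sc$ of this map has dimension at least $K(a-m_0)-Ta+K=Kp$.

Next, the projection of $\Nc_\Sc$ to any set $\Uc$ of components has dimension at least $p|\Uc|$. If $|\Uc|\ge K-T$, the projection is injective, since any $T$ columns of $\Hm^0_\Sc$ are independent. Otherwise, Cramer's rule gives for each $k\in\Uc$ a kernel vector of degree at most $Tm_0$ whose only nonzero component within $\Uc$ is the $k$th. Polynomial multiples of these vectors give dimension at least $|\Uc|(a-(T+1)m_0)\ge p|\Uc|$ for large $q$.

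By Rado's theorem, there are complex points $\zeta_{k,1},\dots,\zeta_{k,p}$ for each $k$ such that the $Kp$ functionals $u\mapsto u_k(\zeta_{k,j})$ are independent on $\Nc_\Sc$. This holds outside the zero set of a nonzero polynomial in the points. Hence one choice works for all $\Sc$ and avoids the zeros of $\Phi$. Let $g_k=\prod_j(\tau-\zeta_{k,j})$ and $\Jc_k=g_k\Pc_{a-m}$. Then $\Nc_\Sc+\Jc=(\Pc_{a-m_0})^K$, so $\Hm^0_\Sc\Jc=\Yc_\Sc$.

Finally, set
\[
\Hm=\Hm^0+\sigma\Phi\diag(1/g_1,\dots,1/g_K).
\]
Its entries are algebraically independent, because they are so at $\sigma=0$. The adjugate formula gives $\Phi\,\FF[\tau]^T\subseteq\Hm^0_\Sc\,\FF[\tau]^K$. Together with $\deg\Phi\le p$, this shows that $\Hm_\Sc$ maps $\Jc$ into $\Yc_\Sc$. Both spaces have bases that do not involve $\sigma$, and the map is onto at $\sigma=0$. Hence $\Hm_\Sc\Jc=\Yc_\Sc$.

Let $\Mc_k$ be a complement of $\Jc_k$ in $\Pc_a$, so that $\dim\Mc_k=m$. For $k\notin\Sc$, the column $\Hm_\Sc\ev_k=\Hm^0_\Sc\ev_k$ is constant in $\tau$. Its multiples by $\Mc_k$ lie in $\Yc_\Sc$, which proves \eqref{eq:mask}. Also $\Ic_i\subseteq\Pc_a$. If $v$ and $h_{ii}v$ both lie in $\Pc_a$, then $g_i$ divides $v$ and $\deg v<a-m_0$, so $v\in\Jc_i$. This proves \eqref{eq:dec}, with loads at most $a+m$. Lemma~\ref{lem:lift} gives
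\[
\eta\ge\frac m{a+m}=\frac{(K-T)q+1}{(2K-T)q+1}>\frac{K-T}{2K-T}.
\]
\end{IEEEproof}

\section{Lemma~\ref{lem:small}}

\begin{lemma}\label{lem:small}
If $L=N=0$, $K\in\{3,4\}$ and $T=K-1$, then $\eta\ge\frac13$.
\end{lemma}

\begin{IEEEproof}
Let the cross gains and $t_1,\dots,t_K$ be indeterminates. Let $\FF$ be a finite extension of the field they generate, large enough to contain the values below, and let $\LL=\FF(\tau)$. We take $h_{kk}(\tau)=\alpha_k+\beta_k/(\tau-t_k)$, and determine $\alpha_k$ and $\beta_k\ne0$ by prescribing two distinct values of $h_{kk}$.

For $K=3$, we require $h_{ii}(l)=h_{ki}h_{il}/h_{kl}$ whenever $\{i,k,l\}=\{1,2,3\}$. At $\tau=l$, the two rows other than row $l$ are then proportional.

For $K=4$, we claim that exactly two diagonals $(a_1,\dots,a_4)$ give a matrix of rank two, and that they differ in every entry. Rank two requires
\[
\Big(a_1-\frac{h_{14}h_{31}}{h_{34}}\Big)\Big(a_2-\frac{h_{24}h_{32}}{h_{34}}\Big)=\Big(h_{12}-\frac{h_{14}h_{32}}{h_{34}}\Big)\Big(h_{21}-\frac{h_{24}h_{31}}{h_{34}}\Big)
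\]
and the same equation with the indices $3$ and $4$ exchanged. These express the vanishing of the two $3\times3$ minors that avoid $a_3$ and $a_4$. The four shifts and the two right-hand sides are algebraically independent. So the two hyperbolas meet in exactly two points, which differ in both coordinates.

At either point, the leading $2\times2$ block is invertible. Otherwise its adjugate would have rank one, and the two equations would force, for some $j\in\{3,4\}$, its rows to be proportional to $(h_{j1},h_{j2})$ and its columns to $(h_{1j},h_{2j})$. This would give $h_{12}h_{j1}/h_{j2}=a_1=h_{21}h_{1j}/h_{2j}$, which is false. The two equations now say that the Schur complement of this block is diagonal, so exactly one pair $(a_3,a_4)$ makes it zero. By symmetry, the two solutions also differ in $a_3$ and in $a_4$. This proves the claim. We prescribe these two diagonals at $\tau=0$ and $\tau=\infty$.

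In both cases $h_{kk}$ is a nonconstant function of $t_k$, so the entries of $\Hm$ are algebraically independent. The matrix $\Pm=\diag(\tau-t_k)\Hm$ has degree one. Column $l$ of its adjugate has degree at most two; for $K=4$ this is because $\Hm(\infty)$ has rank two. This column vanishes at $\tau=l$ if $K=3$, and at $\tau=0$ if $K=4$. Removing that linear factor leaves a vector $q$ of degree at most one that is annihilated by every row of $\Hm$ except row $l$.

Row $i$ of $\Pm(t_i)$ is $\beta_i\ev_i^{\mathsf T}$, so $q_i(t_i)=0$ for $i\ne l$. The polynomial $q_l$ is nonzero and does not involve $t_l$, so $q_l(t_l)\ne0$. Take $\Mc_k=\FF$ and $\Jc_k=\FF\cdot(\tau-t_k)$. The vector $\ev_l-q/q_l(t_l)$ lies in $\Jc$ and masks message $l$. Moreover $\Ic_i\subseteq\FF+\FF\tau$, and this space does not contain $h_{ii}$. The loads are at most $3$, and Lemma~\ref{lem:lift} applies.
\end{IEEEproof}

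\section{Lemma~\ref{lem:disc}}

\begin{lemma}\label{lem:disc}
For a code with $\epsilon\le1/\log\rho$, the variables \eqref{eq:disc} have the following properties, where $|\Sc|=T$, $|\Uc|=\nu$ and $b=\lceil\log_4\rho\rceil$.
\begin{enumerate}
\item $H(y_i)\lesssim\Lambda_0$ and $H(\lfloor2^{-b}x\rfloor)\lesssim0$.
\item $H(x_l|y_i,x_{-l})\lesssim0$ and $H(x_\Uc|v_\Sc,x_{\Uc^c})\lesssim0$.
\item $I(W_{\Sc^c};W_\Sc,v_\Sc,z,\Gm)\lesssim0$.
\item $H(W_i|x_i)\le H(W_i|y_i)\lesssim0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A random Gaussian integer $U$ satisfies $H(U)\le\log(1+\EE|U-u|^2)+C$ for every $u\in\CC$. With the power constraint and Jensen's inequality, this gives 1). For 2), the nonzero minors let us recover the unknown inputs to within a bounded distance. For 3), each entry of $(v_\Sc,z)$ differs from the corresponding true output by a variable with bounded second moment. Thus $H(v_\Sc,z|\Ym_\Sc,\Ym_e,\Gm)=O(nF)$, and we apply \eqref{eq:sec2}.

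For 4), Fano's inequality first gives $\log M_i=O(nF\log\rho)$, and then $H(W_i|\Ym_i)=O(nF)$. Hence
\[
H(W_i|y_i)\le H(W_i|\Ym_i)+I(W_i;\Ym_i|y_i)\le O(nF)+h(\Ym_i-y_i)-h(\Zm_i)=O(nF).
\]
Finally, $H(W_i|x_i)=H(W_i|x)\le H(W_i|y_i)$, because the transmitters are independent and $y_i$ is a function of $x$.
\end{IEEEproof}

\section{Lemma~\ref{lem:quant}}

\begin{lemma}\label{lem:quant}
Let $O$ be a discrete random variable such that $(x,O)$ is independent of $\Gm$, and let $b=\lceil\log_4\rho\rceil$. There is a function $r=r(x,O)\in\{0,\dots,b\}^{nF}$ for which $Q=\big(r,(\lfloor2^{-r_s}x(s)\rfloor)_s\big)$ and $\Lambda=\log4\sum_s\EE r_s$ satisfy
\[
H(Q|O,z,\Gm)\lesssim0\qquad\text{and}\qquad H(z|Q,O,\Gm)\gtrsim N\Lambda.
\]
\end{lemma}

\begin{IEEEproof}
Since $H(\lfloor2^{-b}x\rfloor)\lesssim0$, we may assume that $O$ includes $\lfloor2^{-b}x\rfloor$. Let $\mu$ be the conditional law of $x$ given $O$. Let $\|\cdot\|_\infty$ be the largest absolute value of a real or imaginary part. Write $|r|=\sum_sr_s$ and
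\[
B_r(x)=\{x':\|x'(s)-x(s)\|_\infty<2^{r_s}\text{ for all }s\}.
\]
We choose $r(x,O)\in\{0,\dots,b\}^{nF}$ to maximize $4^{-N|r|}\mu(B_r(x))$.

For $x,x'$ in the support of $\mu$, let $\delta_s$ be the least nonnegative integer with $\|x'(s)-x(s)\|_\infty<2^{\delta_s}$. Then $\delta_s\le b$. If $\delta_s\ge1$, the entries of $\Gm(s)(x(s)-x'(s))$ are independent complex Gaussians of variance at least $4^{\delta_s-1}$. For $x$ and $x'$ to give the same $z(s)$, each of these entries must have squared modulus less than $2$. By independence across $s$,
\[
\Pr\big\{\lfloor\Gm x\rfloor=\lfloor\Gm x'\rfloor\big\}\le8^{NnF}4^{-N|\delta|}.
\]
Sum this over $x'$ with weights $\mu(x')$, grouping the terms by $\delta$. By the choice of $r$, the sum is at most $(8^N(b+1))^{nF}4^{-N|r|}\mu(B_r(x))$. Jensen's inequality with respect to $\Gm$ now gives
\begin{equation}\label{eq:lower}
H(z|O,\Gm)=\EE\big[-\log\mu\{x':\lfloor\Gm x'\rfloor=\lfloor\Gm x\rfloor\}\big]\gtrsim N\Lambda+\EE[-\log\mu(B_r(x))].
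\end{equation}

A value of $Q$ specifies $r$ and a cell of the grid with side lengths $2^{r_s}$. Let $Q^+$ be the union of this cell and its neighbors, which is $9^{KnF}$ cells in all. Then $B_r(x)\subseteq Q^+$. For each $r$, any point belongs to $9^{KnF}$ such unions. So the numbers $\mu(Q^+)/(9^K(b+1))^{nF}$ sum to at most $1$ over the values of $Q$, and Gibbs' inequality yields
\[
H(Q|O)\lesssim\EE[-\log\mu(Q^+)]\le\EE[-\log\mu(B_r(x))].
\]
With \eqref{eq:lower}, this shows that $H(z|O,\Gm)\gtrsim N\Lambda+H(Q|O)$.

On the other hand, $(Q,O)$ is independent of $\Gm$, so
\[
H(z|O,\Gm)=H(Q|O)-H(Q|O,z,\Gm)+H(z|Q,O,\Gm).
\]
Given $Q$ and $\Gm$, each of the $N$ entries of $z(s)$ has at most $C(1+\|\Gm(s)\|)^24^{r_s}$ possible values. Combining these facts,
\[
N\Lambda+H(Q|O,z,\Gm)\lesssim H(z|Q,O,\Gm)\lesssim N\Lambda,
\]
which proves both assertions.
\end{IEEEproof}

\end{document}
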